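\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\M{{\mathcal M}}
\def\B{{\mathcal B}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\newcommand\scal[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{Density of Gaussian norms in $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the maximum of the density of the $L^p$ norm of an arbitrary centered
Gaussian vector, for every $1\le p<\infty$, up to factors that depend only on $p$.
We deduce that the norm of every centered Gaussian vector in $L^1$ has a bounded density,
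and we construct an example where this fails after a translation.
\end{abstract}

\section{Introduction}

Let $X$ be a centered Gaussian vector in a Banach space, and let $\M(\|X\|)$ be the essential
supremum of the density of its norm. This number controls the Gaussian measure of thin shells, and
for this reason it enters the rate of convergence in the central limit theorem \cite{PR} and the
analysis of the bootstrap in high dimension \cite{CCK,GNSU}. Its study goes back to Tsirelson
\cite{Tsi} and to Hoffmann-J{\o}rgensen, Shepp and Dudley \cite{HSD}. Rhee and Talagrand \cite{RT}
proved that it is finite if the norm is uniformly convex with a modulus of power type, and that it
may be infinite for an equivalent norm on a Hilbert space. Their theorem covers $L^p$ for
$1<p<\infty$, but not $L^1$.

Applications in high dimension require the size of $\M(\|X\|)$ as a function of the covariance.
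This is known for the Euclidean norm. If $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of the
covariance and $\Lambda_k^2=\sum_{j\ge k}\lambda_j^2$, then
\begin{equation}\label{hilbert}
\M(\|X\|_2^2)\asymp(\Lambda_1\Lambda_2)^{-1/2}.
\end{equation}
The upper bound is due to G\"otze, Naumov, Spokoiny and Ulyanov \cite{GNSU}, and the lower bound to
Bobkov, Naumov and Ulyanov \cite{BNU}. Both proofs write $\|X\|_2^2$ as a sum of independent
variables. There is no such representation for $p\ne2$, and to our knowledge the order of
$\M(\|X\|_p)$ for a general covariance has remained open for every such $p$.

Here we solve this problem for all $1\le p<\infty$. Write $X(t)=g(a_t)$, where $g$ is the standard
Gaussian process on a Hilbert space, and let $X_B(t)=g(B^{1/2}a_t)$. In Theorem \ref{main} we prove
that
\begin{equation}\label{formula}
\M(\|X\|_p)\asymp\sup_{B}\frac{\sqrt{\det B}}{\sd(\|X_B\|_p)},
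\end{equation}
with constants depending only on $p$. The supremum runs over the operators $0<B\le I$ with
$\rank(I-B)<\max\{p,2\}$, so that for $p\le2$ it involves one direction and one scalar. The standard
deviations in \eqref{formula} are explicit up to constants, by Proposition \ref{propsd}.
Among the consequences, the upper bound in \eqref{hilbert} holds for $\|X\|_p^p$ whenever
$1\le p\le2$, with the covariance suitably normalized. For $X\sim N(0,\Sigma)$ in $\R^d$ one takes
as $\lambda_j$ the eigenvalues of the matrix with entries
$\Sigma_{ij}(\Sigma_{ii}\Sigma_{jj})^{(p-2)/4}$.

The proof relies on log-concavity, and needs neither smoothness nor uniform convexity of the norm.
Thus in Corollary \ref{bounded} we obtain that the density is bounded for every centered Gaussian
vector in $L^1$, a fact for which we know no earlier proof when the underlying measure is not purely
atomic. Centering is essential: in Proposition \ref{example} we exhibit a Gaussian vector with full
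support in $L^1(0,1)$ whose distance from a fixed point has an unbounded density.

Further results on boundedness and smoothness of these densities, including the case of sequence
spaces, are in \cite{Bau,DLS,PR,Smo}. Upper bounds for $\ell_p$ norms that involve the rank of the
covariance are stated in \cite{GF}. Recent upper bounds concern quadratic forms \cite{Zhi}, maxima
\cite{Vij} and convex functions treated by integration by parts \cite{IG}. The preprint \cite{Gie}
states that $\M\le\sqrt{12}/\sd$ for all Gaussian suprema. This is incompatible with \cite{RT} and
with \eqref{hilbert}; see also Remark \ref{sharp}.

\section{Notation and preliminary facts}

We fix $1\le p<\infty$ and $1\le\alpha\le p$, and we set $q=\max\{p,2\}$. The letters $c,C$ denote
positive constants that depend only on $p$ and may change at each occurrence, and $x\asymp y$ means
$cy\le x\le Cy$. We write $G$ for a standard normal variable and $\kappa_n=\E|G|^n$. For a real
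random variable $Z$ we denote by $\sd(Z)$ its standard deviation, and by $\M(Z)$ the supremum of
$\PP(Z\in J)/|J|$ over all intervals $J$ of positive length.

Let $(T,m)$ be a $\sigma$-finite measure space and let $\|\cdot\|$ be the norm of the real space
$L^p(T,m)$. Let $X\ne0$ be a centered Gaussian vector in a separable subspace of $L^p(T,m)$.
By the series expansion of $X$ (see \cite{Bog}) we may assume that
\[
X(t)=g(a_t),\qquad \int_T|a_t|^p\,dm<\infty,
\]
where $t\mapsto a_t$ is a measurable map into a separable Hilbert space $(H,|\cdot|)$, and $g$ is
the centered Gaussian process on $H$ with $\E\, g(h)g(h')=\scal{h}{h'}$. We discard the points where
$a_t=0$.

For an invertible operator $0\le B\le I$ on $H$ we define
\[
X_B(t)=g(B^{1/2}a_t),\qquad
A_B=\int_T|B^{1/2}a_t|^{p-2}\,B^{1/2}a_t\otimes B^{1/2}a_t\,dm .
\]
The operator $A_B$ is nonnegative and of trace class. We write $A=A_I$, we denote its eigenvalues by
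$\lambda_1\ge\lambda_2\ge\dots$, and we set $\Lambda_k^2=\sum_{j\ge k}\lambda_j^2$. Thus
$\Lambda_1=\|A\|_{HS}$ is the Hilbert--Schmidt norm. In terms of the unit vectors
$\theta_t=a_t/|a_t|$ and of the finite measure $d\pi=|a_t|^pdm$,
\[
\|X\|^p=\int_T|g(\theta_t)|^p\,d\pi,\qquad A=\int_T\theta_t\otimes\theta_t\,d\pi,\qquad
\E\|X\|^p=\kappa_p\Tr A .
\]

Let $\B$ be the class of invertible operators $0\le B\le I$ such that $I-B$ has finite rank. If
$B\in\B$ has eigenvalues $b_j$ and orthonormal eigenvectors $y_j$, a change of variables gives, for
every Borel set $K$,
\begin{equation}\label{change}
\sqrt{\det B}\;\PP(X_B\in K)
=\E\Big[\1_K(X)\exp\Big(-\frac12\sum_j(b_j^{-1}-1)g(y_j)^2\Big)\Big]\le\PP(X\in K).
\end{equation}

We shall use Borell's theorem \cite{Bor}: a Gaussian measure $\gamma$ on a separable Banach space
satisfies $\gamma(\lambda K+(1-\lambda)K')\ge\gamma(K)^\lambda\gamma(K')^{1-\lambda}$ for Borel sets
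$K,K'$ and $0<\lambda<1$. Its application to the law of a norm, as in (i) below, is classical
\cite{HSD}. Statements (ii) and (iii) are weak forms of inequalities of Kwapie\'n \cite{Kwa} and of
Paouris and Valettas \cite{PV}.

\begin{lemma}\label{logconc}
Let $Z\in L^2$ be a continuous convex function of a Gaussian vector, and let $F(s)=\PP(Z\le s)$.
Then $\log F$ is concave, and
\begin{itemize}
\item[(i)] if $s_1<s$, $F(s_1)>0$ and $F'(s)$ exists, then
$\displaystyle F'(s)\le\frac{F(s)}{s-s_1}\log\frac{F(s)}{F(s_1)}$;
\item[(ii)] $F(\E Z)\ge1/e$;
\item[(iii)] if $F(s)>0$, then $\E Z\le s+\big(2+4\log(1/F(s))\big)\sd(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Concavity follows from Borell's theorem applied to sublevel sets, and it implies (i). Since
$\PP(F(Z)\le x)\le x$, Jensen's inequality gives $\log F(\E Z)\ge\E\log F(Z)\ge-1$, which is (ii).

In (iii) we may assume that $v=\sd(Z)>0$ and $s<\E Z-2v$. By Chebyshev's inequality
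$F(\E Z-2v)\le1/4$ and $F(\E Z+2v)\ge3/4$. Hence the slope of $\log F$ between these two points is at
least $1/(4v)$, and concavity yields $\log F(s)\le-(\E Z-2v-s)/(4v)$.
\end{proof}

The distribution function of $\|X\|^\alpha$ vanishes at $0$ and is positive on $(0,\infty)$. By the
lemma it is locally Lipschitz there, so $\|X\|^\alpha$ has a density.

The next estimate is a variant of the usual Hermite rank argument, see for instance \cite{Arc}.

\begin{lemma}\label{hermite}
Let the unit vectors $e_t\in H$ and the functions $\phi_t:\R\to\R$ depend measurably on $t$, with
$\sup_t\E\phi_t(G)^2<\infty$. Set $\hat\phi_t=\E[G\phi_t(G)]$, and let $\sigma_t\ge\sd(\phi_t(G))$
be bounded and measurable. Then
\[
\Var\int_T\phi_t(g(e_t))\,d\pi\le\Big|\int_T\hat\phi_t\,e_t\,d\pi\Big|^2
+\Big\|\int_T\sigma_t\,e_t\otimes e_t\,d\pi\Big\|_{HS}^2 .
\]
\end{lemma}

\begin{proof}
Let $h_n(t)$ be the coefficients of $\phi_t$ in the orthonormal basis of Hermite polynomials. The
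covariance of $\phi_s(g(e_s))$ and $\phi_t(g(e_t))$ equals
\[
\sum_{n\ge1}h_n(s)h_n(t)\scal{e_s}{e_t}^n\le
\hat\phi_s\hat\phi_t\scal{e_s}{e_t}+\sigma_s\sigma_t\scal{e_s}{e_t}^2 .
\]
It remains to integrate in $s$ and $t$.
\end{proof}

\section{The standard deviation of the norm}

We first show that the second Wiener chaos carries a fixed proportion of the variance.

\begin{prop}\label{propsd}
For every $B\in\B$ we have
\[
\sd(\|X_B\|^\alpha)\asymp\|A_B\|_{HS}\,(\Tr A_B)^{\alpha/p-1}.
\]
\end{prop}

\begin{proof}
Replacing $a_t$ by $B^{1/2}a_t$, we may assume that $B=I$. Let $S=\|X\|^p$ and $N=S^{\alpha/p}$.
Lemma \ref{hermite}, applied to the even function $|z|^p$, gives $\sd(S)\le C\Lambda_1$. Since
\[
|N-(\E S)^{\alpha/p}|\le(\E S)^{\alpha/p-1}|S-\E S|,
\]
the upper bound follows.

For the lower bound let $Q=\sum_j\lambda_j(g(y_j)^2-1)$, where the $y_j$ are orthonormal eigenvectors
of $A$. Then $\E Q=0$, $\E Q^4\le C\Lambda_1^4$ and
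$\E[Q\,|\,g(\theta_t)]=\scal{A\theta_t}{\theta_t}(g(\theta_t)^2-1)$. As
$\E[|G|^p(G^2-1)]=p\kappa_p$, we get $\E[SQ]=p\kappa_p\Lambda_1^2$.
Set $z=(\E N)^{p/\alpha}\le\E S$. We have
\[
|S-z|\le p\,|N-\E N|\,(S+z)^{1-\alpha/p},
\]
and $\E S^4\le C(\Tr A)^4$ by Minkowski's inequality. H\"older's inequality with exponents $2,4,4$
now gives
\[
p\kappa_p\Lambda_1^2=\E[(S-z)Q]\le C\sd(N)\,(\Tr A)^{1-\alpha/p}\Lambda_1 .\qedhere
\]
\end{proof}

\section{The maximum of the density}

By Lemma \ref{logconc}(i), to bound the density at a given radius it suffices to find a definitely
smaller ball whose measure is not too small. We can do this when conditioning on the given ball does
not make any linear functional too concentrated. For $r>0$ we set
\[
L=L(X,r)=1-\log\PP(\|X\|\le r)\ge1,
\]
and we say that $X$ is {\it regular at level $r$} if
\begin{equation}\label{regular}
\E\big[g(y)^2\,\big|\,\|X\|\le r\big]\ge\frac{|y|^2}{10L^2},\qquad\forall y\in H.
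\end{equation}
Regularity can always be achieved by a contraction of the covariance. The idea of adapting a Gaussian
measure to a convex body is familiar from Bobkov's work on the $M$-position \cite{Bob}. What matters
here is that the loss is an absolute constant.

\begin{lemma}\label{position}
For every $r>0$ there is $B\in\B$ such that $X_B$ is regular at level $r$ and
\[
\PP(\|X\|\le r)\le2\sqrt{\det B}\;\PP(\|X_B\|\le r).
\]
\end{lemma}

\begin{proof}
Write $W_B=\sqrt{\det B}\,\PP(\|X_B\|\le r)$ and $L_B=L(X_B,r)$. Suppose that \eqref{regular} fails
for $X_B$ and a unit vector $y$, and let
\[
B'=B^{1/2}\big(I-\tfrac34\,y\otimes y\big)B^{1/2}\in\B .
\]
Then $\det B'=\frac14\det B$, and $X_{B'}$ has the law of $(X_B)_{I-\frac34y\otimes y}$. By
\eqref{change} and Jensen's inequality,
\[
\frac{W_{B'}}{W_B}=\E\big[e^{-3g(y)^2/2}\,\big|\,\|X_B\|\le r\big]
\ge\exp\Big(-\frac3{20L_B^2}\Big).
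\]
In particular $L_{B'}\le L_B-\log2+\frac3{20}\le L_B-\frac12$.

We start from $B=I$ and repeat this step as long as possible. Since $L_B\ge1$, we reach a regular
$X_B$ after finitely many steps. Counting the steps backwards, we find
\[
\log\frac{W_I}{W_B}\le\frac3{20}\sum_{j\ge1}\Big(1+\frac j2\Big)^{-2}\le\frac3{10}<\log2 .\qedhere
\]
\end{proof}

The following proposition is the main step. It loses powers of $L$, which will be absorbed by the
measure $e^{1-L}$ of the ball.

\begin{prop}\label{smaller}
Let $X$ be regular at level $r$, and let $L=L(X,r)$. Then there is $s_1\in(0,\kappa_p\Tr A]$ such
that
\[
r^p-s_1\ge cL^{-q-4}\Lambda_1,\qquad\PP(\|X\|^p\le s_1)\ge\exp(-CL^C).
\]
\end{prop}

\begin{proof}
Let $\delta,\eps\in(0,1)$. They will be chosen in Step 4, and no constant will depend on them. Set
$\tau=\delta\Lambda_1$, and let $\Pi$ be the orthogonal projection onto the span of the eigenvectors
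of $A$ with eigenvalues larger than $\tau$. Then $\rank\Pi\le\delta^{-2}$. We write
\[
\eta_t=|\Pi\theta_t|,\qquad\beta_t=|(I-\Pi)\theta_t|,\qquad(I-\Pi)\theta_t=\beta_te_t,\qquad
\xi_t=g(\Pi\theta_t),
\]
with $e_t=0$ if $\beta_t=0$. Thus $\eta_t^2+\beta_t^2=1$ and
\[
S:=\|X\|^p=\int_T|\xi_t+\beta_tg(e_t)|^p\,d\pi .
\]
Let $T_0=\{t:\beta_t\ge\eta_t\}$, and define
\begin{gather*}
A'=(I-\Pi)A=\int_T\beta_t^2\,e_t\otimes e_t\,d\pi,\qquad
A''=\int_{T_0}\beta_t^2\,e_t\otimes e_t\,d\pi,\\
U=\Tr(\Pi A)=\int_T\eta_t^2\,d\pi,\qquad V=\|A''\|_{HS}.
\end{gather*}
Since $\Tr(A'-A'')\le U$, we have
\begin{equation}\label{UV}
0\le A''\le A'\le\tau I,\qquad\Lambda_1\le2U+V .
\end{equation}

We denote by $\bar\PP$ and $\bar\E$ probability and expectation conditioned on $\{\|X\|\le r\}$.
For a unit vector $y$, the function $x\mapsto\PP(\|X\|\le r\,|\,g(y)=x)$ is even and log-concave,
hence nonincreasing in $|x|$. So the conditioning does not increase the absolute moments of $g(y)$.
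Together with \eqref{regular}, this gives
\begin{equation}\label{moments}
\bar\E\,\xi_t^2\ge\frac{\eta_t^2}{10L^2},\qquad\bar\E|\xi_t|^n\le\kappa_n\eta_t^n\quad(n>0).
\end{equation}

Let $u$ be the restriction of $g$ to $\Pi H$. It determines the variables $\xi_t$ and is independent
of the variables $g(e_t)$. Set
\[
\psi(u)=\E[S\,|\,u],\qquad v(u)^2=\Var(S\,|\,u),\qquad w(u)=\PP(S\le r^p\,|\,u).
\]
Lemma \ref{logconc}(iii), applied for fixed $u$, gives $\psi\le r^p+(2+4\log(1/w))v$ where $w>0$.
For $x\ge0$ we have
\[
\bar\PP(w\le e^{-L-x})=e^{L-1}\,\E\big[w\1_{\{w\le e^{-L-x}\}}\big]\le e^{-x},
\]
so that $\bar\E\log^2(1/w)\le CL^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{start}
r^p\ge\bar\E\psi-CL\,(\bar\E v^2)^{1/2}.
\end{equation}

\smallskip\noindent{\it Step 1.} We claim that
\begin{equation}\label{step1}
\bar\E v^2\le C(V^2+\tau U).
\end{equation}
Fix $u$, and let $\phi_t(z)=|\xi_t+\beta_tz|^p$ and $\zeta_t=\eta_t+|\xi_t|+|\xi_t|^p$. We have
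$|\phi_t(z)-\phi_t(0)|\le p\beta_t|z|(|\xi_t|+|z|)^{p-1}$ and $1\le\beta_t\1_{T_0}(t)+2\eta_t$.
Therefore
\begin{equation}\label{sdphi}
\sd(\phi_t(G))\le C\beta_t(1+|\xi_t|^p)\le C\big(\beta_t^2\1_{T_0}(t)+\beta_t\zeta_t\big).
\end{equation}
Moreover $|\hat\phi_t|\le C\beta_t\zeta_t$. Outside $T_0$ this follows from \eqref{sdphi}, because
$|\hat\phi_t|\le\sd(\phi_t(G))$. On $T_0$ it follows from $\beta_t^2\ge1/2$ and
\[
|\hat\phi_t|=\big|\E\big[G(|\xi_t+\beta_tG|^p-|\beta_tG|^p)\big]\big|\le C(|\xi_t|+|\xi_t|^p).
\]
Hence, for every unit vector $y$,
\[
\Big(\int_T\hat\phi_t\scal{e_t}{y}\,d\pi\Big)^2\le C\scal{A'y}{y}\int_T\zeta_t^2\,d\pi
\le C\tau\int_T\zeta_t^2\,d\pi .
\]
Since $2\beta_s\zeta_s\beta_t\zeta_t\le\beta_s^2\zeta_t^2+\beta_t^2\zeta_s^2$, we also have
\[
\Big\|\int_T\beta_t\zeta_t\,e_t\otimes e_t\,d\pi\Big\|_{HS}^2
\le\int_T\zeta_t^2\scal{A'e_t}{e_t}\,d\pi\le\tau\int_T\zeta_t^2\,d\pi .
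\]
Lemma \ref{hermite}, applied on $\{\beta_t>0\}$, now yields $v^2\le C(V^2+\tau\int_T\zeta_t^2d\pi)$.
By \eqref{moments} we have $\bar\E\zeta_t^2\le C\eta_t^2$, and \eqref{step1} follows.

\smallskip\noindent{\it Step 2.} Setting $\ell=L^{q+4}$, we claim that
\begin{equation}\label{step2}
\bar\E\psi\ge\psi(0)+cU/\ell .
\end{equation}
We have $\psi(u)-\psi(0)=\int_T\Psi(\xi_t,\beta_t)\,d\pi$, where
\[
\Psi(x,\beta)=\E|x+\beta G|^p-\kappa_p\beta^p,\qquad x\in\R,\ \beta\ge0 .
\]
This function is continuous, homogeneous of degree $p$, and even and convex in $x$. In particular it
is nonnegative and nondecreasing in $|x|$. The function $\Psi(\cdot,1)$ is smooth, with second
derivative $\E[|G|^p(G^2-1)]>0$ at the origin, and $\Psi(x,0)=|x|^p$. So $\Psi(x,\beta)/x^2$ extends
to a positive continuous function on the half circle $x^2+\beta^2=1$, $\beta\ge0$. It follows that
\[
\Psi(x,\beta)\ge c\,x^2(x^2+\beta^2)^{p/2-1}.
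\]
For $x=\eta_t/(5L)$ we have $(5L)^{-2}\le x^2+\beta_t^2\le1$, whence
$\Psi(x,\beta_t)\ge cL^{-q}\eta_t^2$. By \eqref{moments} and the Paley--Zygmund inequality,
$\bar\PP(|\xi_t|\ge\eta_t/(5L))\ge cL^{-4}$. Thus $\bar\E\Psi(\xi_t,\beta_t)\ge c\eta_t^2/\ell$, and
\eqref{step2} follows by integration.

\smallskip\noindent{\it Step 3.} We define
\[
R=\eps^2\Pi+(I-\Pi)-\frac{A'}{2\tau},\qquad
s_1=\E\|X_R\|^p=\kappa_p\int_T\scal{R\theta_t}{\theta_t}^{p/2}\,d\pi .
\]
The operator $R$ is invertible and $0\le R\le I$, so $0<s_1\le\kappa_p\Tr A$. We claim that
\begin{equation}\label{step3}
s_1\le\psi(0)+C\eps U-cV^2/\tau .
\end{equation}
Write $\scal{R\theta_t}{\theta_t}=\eps^2\eta_t^2+z_t^2$, where
\[
z_t=\beta_t\sqrt{1-x_t},\qquad x_t=\frac{\scal{A'e_t}{e_t}}{2\tau}\in[0,1/2].
\]
On $T_0$ we have $z_t\ge1/2$, and the mean value theorem gives
$(\eps^2\eta_t^2+z_t^2)^{p/2}-z_t^p\le C\eps^2\eta_t^2$. Outside $T_0$ the same difference is at most
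$p\eps\eta_t\le2p\eps\eta_t^2$. Furthermore $z_t^p\le\beta_t^p(1-x_t/2)$, and
$\beta_t^p\ge c\beta_t^2$ on $T_0$. Since $\psi(0)=\kappa_p\int_T\beta_t^p\,d\pi$, we obtain
\[
s_1\le\psi(0)+C\eps U-c\int_{T_0}\beta_t^2x_t\,d\pi .
\]
The last integral equals $\Tr(A'A'')/(2\tau)\ge V^2/(2\tau)$, which proves \eqref{step3}.

\smallskip\noindent{\it Step 4.} By \eqref{start}, \eqref{step1}, \eqref{step2} and \eqref{step3},
there are constants $c_1\le1\le C_1$ such that
\[
r^p-s_1\ge c_1\Big(\frac U\ell+\frac{V^2}\tau\Big)-C_1\big(LV+L\sqrt{\tau U}+\eps U\big).
\]
We choose $\eps=c_1/(4C_1\ell)$. By Young's inequality,
\[
C_1LV\le\frac{c_1V^2}{2\tau}+CL^2\tau,\qquad
C_1L\sqrt{\tau U}\le\frac{c_1U}{4\ell}+CL^2\ell\tau .
\]
Using $V^2/\tau\ge V-\tau$ and \eqref{UV}, we get, for a constant $C_2\ge1$,
\[
r^p-s_1\ge\frac{c_1}2\Big(\frac U\ell+V\Big)-C_2L^2\ell\tau
\ge\Big(\frac{c_1}{4\ell}-C_2L^2\ell\delta\Big)\Lambda_1 .
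\]
The choice $\delta=c_1/(8C_2L^2\ell^2)$ gives the first inequality of the statement.

For the second one, let $(y_j)$ be an orthonormal basis of eigenvectors of $A$, and let $\rho_j$ be
the corresponding eigenvalues of $R$. At most $\delta^{-2}$ of the $y_j$ belong to $\Pi H$, and for
them $\rho_j=\eps^2$. The other eigenvalues satisfy $\frac12\le\rho_j\le1$ and
$\sum(1-\rho_j)^2\le\delta^{-2}$. Therefore the law of the sequence $(\sqrt{\rho_j}\,g(y_j))$ has a
density $D$ with respect to the law of $(g(y_j))$, and
\[
\E D^2=\prod_j\big(1-(1-\rho_j)^2\big)^{-1/2}\le(e/\eps)^{1/\delta^2}\le\exp(CL^C).
\]
Lemma \ref{logconc}(ii) and the Cauchy--Schwarz inequality give
\[
e^{-2}\le\PP(\|X_R\|^p\le s_1)^2\le\E D^2\cdot\PP(\|X\|^p\le s_1),
\]
and the proof is complete.
\end{proof}

We can now prove \eqref{formula}, which is the case $\alpha=1$ of the next statement.

\begin{thm}\label{main}
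Let $1\le\alpha\le p<\infty$, and let $X\ne0$ be a centered Gaussian vector in $L^p(T,m)$. Then, as
elements of $(0,\infty]$ and with constants depending only on $p$,
\begin{equation}\label{eqmain}
\M(\|X\|^\alpha)\asymp\sup_{B\in\B}\frac{\sqrt{\det B}}{\sd(\|X_B\|^\alpha)}
\asymp\sup_{B\in\B}\frac{\sqrt{\det B}\;(\Tr A_B)^{1-\alpha/p}}{\|A_B\|_{HS}} .
\end{equation}
The same holds if the suprema are restricted to the operators with $\rank(I-B)<\max\{p,2\}$.
\end{thm}

\begin{proof}
The two quotients are comparable for each $B$, by Proposition \ref{propsd}. By Chebyshev's
inequality, $\|X_B\|^\alpha$ lies with probability at least $3/4$ in an interval $J$ of length
$4\sd(\|X_B\|^\alpha)$. Then \eqref{change} gives $\PP(\|X\|^\alpha\in J)\ge\frac34\sqrt{\det B}$,
which proves the lower bound for $\M$.

Let $F$ be the distribution function of $\|X\|^\alpha$, and let $r>0$ be such that $F'(r^\alpha)$
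exists. Take $B$ as in Lemma \ref{position}, set $L=L(X_B,r)$, and let $s_1$ be given by Proposition
\ref{smaller} applied to $X_B$. By these two results and \eqref{change},
\[
F(r^\alpha)\le2\sqrt{\det B}\;e^{1-L},\qquad F(s_1^{\alpha/p})\ge\sqrt{\det B}\;\exp(-CL^C).
\]
We also have $r^p\ge s_1+\Delta$, where $\Delta=cL^{-q-4}\|A_B\|_{HS}$ and $s_1+\Delta\le C\Tr A_B$.
Hence
\[
r^\alpha-s_1^{\alpha/p}\ge\frac\alpha p\,\Delta\,(s_1+\Delta)^{\alpha/p-1}
\ge cL^{-q-4}\sd(\|X_B\|^\alpha).
\]
Lemma \ref{logconc}(i) now gives
\[
F'(r^\alpha)\le CL^Ce^{-L}\,\frac{\sqrt{\det B}}{\sd(\|X_B\|^\alpha)} .
\]
Since $L^Ce^{-L}$ is bounded, \eqref{eqmain} follows.

It remains to reduce the rank. Let $k=\lceil q\rceil$, and let $B\in\B$ satisfy $\rank(I-B)\ge k$.
Let $b<1$ be its $k$-th smallest eigenvalue, counted with multiplicity, and define
$\tilde B=\min\{I,B/b\}$ by functional calculus. Then
\[
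\rank(I-\tilde B)\le k-1<q,\qquad\det B\le b^k\det\tilde B,
\]
and $B^{1/2}=E\tilde B^{1/2}$ for an operator $E$ with $\sqrt b\,I\le E\le I$. For $h\ne0$ we have
$|Eh|^{p-2}\ge b^{q/2-1}|h|^{p-2}$, so that $A_B\ge b^{q/2-1}EA_{\tilde B}E$. Consequently
\[
\|A_B\|_{HS}\ge b^{q/2}\|A_{\tilde B}\|_{HS}\ge b^{k/2}\|A_{\tilde B}\|_{HS}.
\]
Since also $\Tr A_B\le\Tr A_{\tilde B}$, the last quotient in \eqref{eqmain} does not decrease when
$B$ is replaced by $\tilde B$.
\end{proof}

\subsection{Bounds in terms of eigenvalues}

The supremum in \eqref{eqmain} can be estimated by means of the spectrum of $A$ alone.

\begin{cor}\label{eigen}
Let $k=\lceil\max\{p,2\}\rceil$, and assume that $\Lambda_k>0$. Then
\begin{align}
\M(\|X\|^\alpha)&\le C\,\frac{(\Tr A)^{1-\alpha/p}}{\sqrt{\Lambda_1\Lambda_2}}
&&\text{if }1\le p\le2,\label{small}\\
\M(\|X\|^\alpha)&\le C\,\frac{(\Tr A)^{1-\alpha/p}}{\Lambda_1}
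\Big(\frac{\Lambda_1}{\Lambda_k}\Big)^{p/2}&&\text{if }p>2.\label{large}
\end{align}
In particular, $\M(\|X\|^\alpha)\asymp1/\sd(\|X\|^\alpha)$ whenever $\Lambda_k\ge\Lambda_1/2$.
\end{cor}

\begin{proof}
Let $B\in\B$ with $\rank(I-B)\le k-1$, and let $P$ be the orthogonal projection onto $\ker(I-B)$. We
have $\Tr A_B\le\Tr A$, and $\|PAP\|_{HS}\ge\Lambda_k$ by the interlacing of eigenvalues.

If $p\le2$, then $A_B\ge B^{1/2}AB^{1/2}$. Since $B\ge(\det B)I$, this gives
$\|A_B\|_{HS}\ge\Lambda_1\det B$. It also gives $PA_BP\ge PAP$, so that $\|A_B\|_{HS}\ge\Lambda_2$.
The geometric mean of the two bounds, inserted in \eqref{eqmain}, yields \eqref{small}.

If $p>2$, let $\eps^2=\Lambda_k/(4k\Lambda_1)$ and $T_1=\{t:|P\theta_t|<\eps\}$. On $T_1$ we have
$|(I-P)\theta_t|^2\ge1/2$, and therefore $\pi(T_1)\le2\Tr((I-P)A)\le2k\Lambda_1$. Since
$|B^{1/2}\theta_t|\ge|P\theta_t|$,
\[
PA_BP\ge\eps^{p-2}\int_{T\setminus T_1}P\theta_t\otimes P\theta_t\,d\pi .
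\]
Hence $\|A_B\|_{HS}\ge\eps^{p-2}(\Lambda_k-\eps^2\pi(T_1))\ge\eps^{p-2}\Lambda_k/2$, which gives
\eqref{large}. For the last assertion we use Proposition \ref{propsd} and take $B=I$ in
\eqref{eqmain}.
\end{proof}

\begin{rmk}\label{sharp}\rm
Estimate \eqref{small} is sharp for every $1\le p\le2$. Let $y_0,\dots,y_d$ be orthonormal, $d\ge2$,
and consider the equicorrelated vector $X=(g(y_0+y_i))_{1\le i\le d}$ in $\ell_p^d$. Then
$\Tr A\asymp\Lambda_1\asymp d$ and $\Lambda_2\asymp\sqrt d$. For $B=I-(1-d^{-1/2})\,y_0\otimes y_0$
we have $\Tr A_B\asymp d$ and $\|A_B\|_{HS}\asymp\sqrt d$. By \eqref{eqmain} and \eqref{small},
\[
\M(\|X\|)\asymp d^{1/4-1/p}\asymp\frac{d^{1/4}}{\sd(\|X\|)} .
\]
So the standard deviation of $\|X\|$ alone does not control its density.

For $p=\alpha=2$ and any $X$ with $\Lambda_2>0$, we may take $B=I-(1-\Lambda_2/\Lambda_1)\,y\otimes y$,
where $y$ is a unit eigenvector of $A$ for $\lambda_1$. Then $\|A_B\|_{HS}\le\sqrt2\,\Lambda_2$, and
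we recover both sides of \eqref{hilbert}.
\end{rmk}

For $p>1$ the following statement is contained in \cite{RT}. The point is the case $p=1$.

\begin{cor}\label{bounded}
For every $1\le p<\infty$, the norm of every centered Gaussian vector $X\ne0$ in $L^p(T,m)$ has a
bounded density.
\end{cor}

\begin{proof}
If $\Lambda_k>0$ we apply Corollary \ref{eigen}. Otherwise almost all the $a_t$ lie in a subspace of
dimension less than $k$, so that $\|A_B\|_{HS}\ge k^{-1/2}\Tr A_B$. Since
$(\Tr A_B)^{1/p}\ge\sqrt{\det B}\,(\Tr A)^{1/p}$, formula \eqref{eqmain} gives
$\M(\|X\|)\le C(\Tr A)^{-1/p}$.
\end{proof}

\begin{rmk}\rm
Let $\gamma$ be the law of $X$, let $P_\gamma$ be the Gaussian perimeter, and let $\sigma$ be the
norm of the embedding of the Cameron--Martin space into $L^p$. We argue as in
\cite[Section 4]{CLMN}. The coarea formula gives
$\int_r^{r+h}P_\gamma(\{\|x\|<t\})\,dt\le\sigma h\,\M(\|X\|)$, and lower semicontinuity then gives
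$P_\gamma(\{\|x\|<r\})\le\sigma\M(\|X\|)$ for every $r>0$. Thus the centered balls of $L^1$ have
uniformly bounded Gaussian perimeter.
\end{rmk}

\section{A translated norm with unbounded density}

We conclude by showing that Corollary \ref{bounded} does not extend to balls of $L^1$ with an
arbitrary center, even for a nondegenerate measure.

\begin{prop}\label{example}
There are a centered Gaussian vector $X$ with full support in $L^1(0,1)$ and a bounded function $x_0$
such that $\|X-x_0\|$ has a density which is not essentially bounded.
\end{prop}

\begin{proof}
Let $(w_j)_{j\ge1}$ be the Walsh functions. They are orthonormal, take the values $\pm1$, and span a
dense subspace of $L^1(0,1)$. Let $(g_j)$ be independent standard normal variables. We define
inductively
\[
p_k=\PP\Big(\sum_{j<k}|4^{-j}-\eps_jg_j|\le\frac{4^{-k}}{10}\Big)>0,\qquad
\eps_k=\min\Big\{\frac{4^{-k}}{100},\frac{p_k}k\Big\},
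\]
and we set
\[
X=\sum_{j\ge1}\eps_jg_jw_j,\qquad x_0=\sum_{j\ge1}4^{-j}w_j .
\]
The vector $X$ has full support and no atoms, so $\|X-x_0\|$ has a density by Lemma \ref{logconc}.

Write $z_j=4^{-j}-\eps_jg_j$, so that $x_0-X=\sum_jz_jw_j$. The three events
\[
\sum_{j<k}|z_j|\le\frac{4^{-k}}{10},\qquad|g_k|\le1,\qquad
\sum_{j>k}\eps_j|g_j|\le\frac{4^{-k}}{10}
\]
are independent. The first has probability $p_k$. Each of the other two has probability at least
$1/2$, the last one by Markov's inequality. When all three occur,
\[
\sum_{j\ne k}|z_j|\le\Big(\frac1{10}+\frac13+\frac1{10}\Big)4^{-k}<z_k .
\]
Then $x_0-X$ has the sign of $w_k$ almost everywhere, and
\[
\|X-x_0\|=\int_0^1(x_0-X)\,w_k\,dt=z_k\in[4^{-k}-\eps_k,\,4^{-k}+\eps_k].
\]
Therefore $\M(\|X-x_0\|)\ge p_k/(8\eps_k)\ge k/8$ for every $k$.
\end{proof}

\end{document}
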